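# Nonanalytic shift of the BCS–FFLO boundary by spin-orbit coupling in the attractive Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of up to 120 sites indicate that transverse spin-orbit coupling (SOC) favors Bardeen-Cooper-Schrieffer (BCS) pairing over Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) pairing in the attractive Hubbard chain. We derive this effect for the infinite chain at arbitrary attraction and filling, to leading order in the SOC strength $\alpha$. Away from half filling, the critical Zeeman field rises by an amount proportional to $\alpha^{p}$, where $p=3/(3-4x)$ and $x$ is given by the Bethe ansatz. We prove that $0<x<1/4$. Hence $1<p<3/2$, and the shift is much larger than the $\alpha^2$ of ordinary perturbation theory. At the old critical field, SOC opens a binding gap proportional to $\alpha^{4p/3}$. At half filling the shift is proportional to $\alpha^2\ln(1/\alpha)$. The derivation combines the exact solution at $\alpha=0$ with an effective field theory.

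## I. Introduction

A Zeeman field destroys uniform singlet pairing once the gain from polarizing a pair exceeds its binding energy. Beyond that field, pairing can survive at nonzero momentum in the FFLO state [1]. This state is particularly stable in one dimension, where spin-imbalanced cold gases have been realized [2]. SOC, which can also be engineered in such gases, spoils the conservation of magnetization on which the Zeeman transition rests.

Without SOC, the attractive Hubbard chain is solvable [3,4]. Its BCS–FFLO transition is continuous and of Pokrovsky–Talapov type [5]. Vekua, Matveenko and Shlyapnikov explained why the magnetization nevertheless starts linearly at fixed density [6].

Less is known with SOC. Singh Roy and Kumar computed density-matrix renormalization group (DMRG) phase diagrams at quarter filling, with $\alpha=0$ and $0.05$ [7]. They found that SOC promotes pair formation and smooths the onset of the FFLO phase. One-loop studies of related chains and ladders [8] require weak interactions and do not resolve the closing of the spin gap. Ruhman, Berg and Altman treated the transition between the paired and topological phases [9]. The closest effective theory describes the opening of a second subband in a quantum wire [10]. It lacks the parity string that allows the FFLO phase to survive here.

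In this paper we find how SOC moves the BCS–FFLO boundary in the thermodynamic limit. To our knowledge, the resulting exponents and the equation of state across the old boundary are new. Section II defines the model and the method. Section III treats the chain without and with SOC. Section IV discusses the results and their limits.

## II. Model and Method

We use the Hamiltonian of Ref. [7], with unit hopping and $U<0$:

$$
H=-\sum_{j\sigma}(c^\dagger_{j\sigma}c_{j+1,\sigma}+{\rm h.c.})+U\sum_j n_{j\uparrow}n_{j\downarrow}-h\sum_jS^z_j+H_{\rm SOC},
$$

$$
H_{\rm SOC}=i\alpha\sum_j\left(c^\dagger_{j\uparrow}c_{j+1,\downarrow}-c^\dagger_{j+1,\uparrow}c_{j\downarrow}\right)+{\rm h.c.}\tag{1}
$$

Here $S^z_j=(n_{j\uparrow}-n_{j\downarrow})/2$ and $h,\alpha\ge0$. The density $n$ is fixed, and quarter filling is $n=1/2$. By particle-hole symmetry we may take $n\le1$. As in Ref. [7], the BCS phase is identified by a positive binding energy

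$$E_b=\tfrac12[E_0(N+1)+E_0(N-1)-2E_0(N)],\qquad N\text{ even}.$$

We take the infinite-length limit before $\alpha\to0$.

A Jordan–Wigner transformation of each species gives hard-core bosons $b_{j\sigma}$. At $\alpha=0$ the Hamiltonian is local in these variables. The first term in Eq. (1) acts only if $n_{j\uparrow}=0$, and the second only if $n_{j\downarrow}=1$. Their strings therefore combine into

$$
H_{\rm SOC}=i\alpha\sum_j\left(b^\dagger_{j\uparrow}b_{j+1,\downarrow}+b^\dagger_{j+1,\uparrow}b_{j\downarrow}\right)\Pi_j+{\rm h.c.},\qquad
\Pi_j=(-1)^{\sum_{l\le j}n_l}.\tag{2}
$$

We have removed a global factor $(-1)^{N_\uparrow}$ by a unitary that depends only on $N_\uparrow$. The fermion pair operator likewise becomes $\Pi_{j-1}b_{j\downarrow}b_{j\uparrow}$.

The parity string $\Pi_j$ has long-range order in the BCS phase [11] and changes sign at each unpaired fermion. We call these fermions *walls*.

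Near the transition the walls are dilute and slow. We describe them by the standard theory of mobile particles in a Luttinger liquid [12], with parameters from the Bethe ansatz. The inequalities in Sec. III A are proved from the Bethe equations. Section III B is an asymptotic field-theoretic derivation, not a mathematical theorem about the lattice model. Its two additional assumptions are marked (A1) and (A2).

## III. Results

Let $h_c$ be the BCS–FFLO critical field at $\alpha=0$. For $0<n<1$ we obtain

$$
h_c(\alpha)-h_c\simeq C\alpha^{p},\qquad E_b\big|_{h=h_c}\simeq C'\alpha^{4p/3},\qquad p=\frac{3}{3-4x},\tag{3}
$$

with $C,C'>0$ and $x$ defined in Eq. (7). Equation (19) gives the shift at half filling.

### A. In the absence of SOC

Set $u=|U|/4$ and $a_l(y)=lu/[\pi(l^2u^2+y^2)]$. At chemical potential $\mu$, the dressed energies of unpaired fermions and of pairs obey [3,4]

$$
\begin{aligned}
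\varepsilon_u(k)&=-2\cos k-\mu-\frac h2-\int_{-B}^{B}a_1(\sin k-\Lambda)\,\varepsilon_b(\Lambda)\,d\Lambda,\\
\varepsilon_b(\Lambda)&=-4\,{\rm Re}\sqrt{1-(\Lambda+iu)^2}-2\mu-\int_{-B}^{B}a_2(\Lambda-\Lambda')\,\varepsilon_b(\Lambda')\,d\Lambda'\\
&\quad-\int_{-k_u}^{k_u}a_1(\Lambda-\sin k)\,\varepsilon_u(k)\cos k\,dk.
\end{aligned}\tag{4}
$$

Each function vanishes at the edge of its occupied interval. In the BCS phase $k_u=0$. A slow wall then has energy $\epsilon+k^2/2m$, where $\epsilon=\varepsilon_u(0)$ and $1/m=\varepsilon_u''(0)$.

Let $\chi$ be the indicator of $[-B,B]$, and let $*$ denote convolution. Define

$$
\zeta=1-a_2*(\chi\zeta),\qquad \gamma(y)=1-2\,[a_1*(\chi\zeta)](y).\tag{5}
$$

Differentiating Eq. (4) gives $\partial_\mu\varepsilon_b=-2\zeta$ and $-\partial_\mu\epsilon=\gamma(0)\equiv\gamma$. Thus $\gamma$ is the number of particles carried by a wall at fixed $\mu$. It is the mixing parameter of Ref. [6].

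The charge mode has velocity $v$, Luttinger parameter $K=2\zeta(B)^2\in[1,2]$ and compressibility $\kappa=2K/\pi v$ [3,4]. The pair root density solves the same linear equation as $\zeta$, with source $\int_{-\pi}^{\pi}a_1(\Lambda-\sin k)\,dk/2\pi$. Since the kernel is symmetric,

$$
1-n=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\gamma(\sin k).\tag{6}
$$

The parameter that controls the effect of SOC is

$$
x=\frac{\gamma^2}{2K}=\frac{\gamma^2}{\pi\kappa v}.\tag{7}
$$

For every $U<0$ and $0<n<1$, it satisfies

$$
0<x<\frac14,\qquad x\le\frac{(1-n)^2}{2}.\tag{8}
$$

*Proof.* Put $g(y)=1/[4u\cosh(\pi y/2u)]$, $R=a_1*g$ and $\bar\chi=1-\chi$. Fourier transformation turns Eq. (5) into

$$
\zeta=\tfrac12+R*(\bar\chi\zeta),\qquad \gamma(y)=2\,[g*(\bar\chi\zeta)](y).
$$

Both kernels are positive, even and decreasing in $|y|$, and both have integral $1/2$. Iteration of the first equation therefore converges uniformly and gives $1/2\le\zeta\le1$.

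Convolution with such a kernel preserves the class of bounded even functions that are nondecreasing in $|y|$. Hence $\zeta$ and $\gamma(y)$ belong to this class. Since $B<\infty$ for $n<1$, Eq. (6) gives $0<\gamma\le1-n$, the range reported in Ref. [6]. With $K\ge1$, this proves $x>0$ and the second inequality.

Finally, inserting $1/2\le\zeta\le1$ into Eq. (5) gives

$$
\gamma\le1-\frac2\pi\arctan\frac Bu<1-\frac1\pi\arctan\frac Bu\le\zeta(B).
$$

Therefore $x=\gamma^2/4\zeta(B)^2<1/4$. ∎

It follows that $1<p<3/2$ in general, and $1<p\le6/5$ at quarter filling. At half filling $B=\infty$ and $x=0$.

A small wall density $n_w$ adds $\gamma n_w$ to the particle density. To keep $n$ fixed, $\mu$ must fall by $\gamma n_w/\kappa$. This raises $\epsilon$ by $\gamma^2n_w/\kappa=\pi xv\,n_w$, so that

$$
h-h_c=-2\epsilon+2\pi xv\,n_w.\tag{9}
$$

In the FFLO phase $\epsilon=-\pi^2n_w^2/2m$, and Eq. (9) reproduces the linear magnetization of Ref. [6]. Such a fixed-density constraint is familiar as Fisher renormalization [13].

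### B. In the presence of SOC

#### 1. Effective theory

Let $\psi$ be the spinless fermion field of the walls, and let $2\theta$ be the phase of the bosonic pair field. By gauge invariance, the wall energy depends on $\mu-\partial_t\theta$. This couples $\gamma\,\partial_t\theta$ to $\psi^\dagger\psi$.

According to Eq. (2), SOC conserves particle number, creates two walls and carries the string $\Pi$. The leading operator with these properties is $\Pi\,\psi^\dagger\partial_r\psi^\dagger$. Absorbing the coupling to $\partial_t\theta$ into the phase of $\psi$ gives

$$
H_{\rm eff}=H_\theta+\int dr\left[\psi^\dagger\Big(\epsilon-\frac{\partial_r^2}{2m}\Big)\psi+\frac\lambda2\left(i\,\Pi\,e^{2i\gamma\theta}\,\psi^\dagger\partial_r\psi^\dagger+{\rm h.c.}\right)\right].\tag{10}
$$

Here $H_\theta$ is the free charge mode, $\Pi(r)=\exp(i\pi\int^r\psi^\dagger\psi)$, and $\lambda$ is proportional to $\alpha$.

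The operator $e^{iq\theta}$ has dimension $q^2/8K$, so $e^{2i\gamma\theta}$ has dimension $x$. We normalize its imaginary-time correlator at $\alpha=0$ to $\tau^{-2x}$.

Contact interactions between identical walls are irrelevant. Couplings to $\partial_r\theta$ are suppressed by the small wall velocity. Virtual processes at high energy shift the parameters, and Eq. (9), by $O(\alpha^2)$. The magnetization is $n_\uparrow-n_\downarrow=n_w+O(\alpha^2)$, where $n_w=\langle\psi^\dagger\psi\rangle$ now includes virtual walls.

**(A1)** We assume that the threshold matrix element $\lambda/\alpha$ is nonzero. No symmetry makes it vanish. Equation (20) confirms this at weak attraction for every filling. For a single pair, the matrix element is proportional to $\sin k$ times the bound-state wave function, which is nonzero for every $U<0$.

#### 2. The paired phase

Suppose that $\epsilon>0$ and that virtual wall pairs rarely overlap. Then $\Pi$ is constant outside these pairs.

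A pair $(k,-k)$ is created with amplitude $\lambda k$. It survives an imaginary time $s$ with weight $e^{-(2\epsilon+k^2/m)s}$. Using

$$\int_0^\infty\frac{dk}{2\pi}\,k^2e^{-k^2s/m}=\frac{(m/s)^{3/2}}{8\sqrt\pi},$$

we sum over independent pairs and obtain

$$
\mathcal S=\int dr\,d\tau\left\{\frac\kappa2\left[(\partial_\tau\theta)^2+v^2(\partial_r\theta)^2\right]-w\int_0^\infty\frac{ds}{s^{3/2}}\,e^{-2\epsilon s}\,e^{2i\gamma[\theta(r,\tau+s)-\theta(r,\tau)]}\right\},\tag{11}
$$

where $w=\lambda^2m^{3/2}/8\sqrt\pi$. Differentiation with respect to $\epsilon$ gives

$$
n_w=2w\int_0^\infty ds\,s^{-1/2}e^{-2\epsilon s}G(s),\qquad
G(s)=\big\langle e^{2i\gamma[\theta(r,s)-\theta(r,0)]}\big\rangle.\tag{12}
$$

At short times $G\simeq s^{-2x}$. The integral converges there because $x<1/4$, so it needs no lattice cutoff.

The coupling $w$ has dimension $3/2-2x>0$ and is relevant. It defines an energy $\Omega$ through

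$$
\Omega^{3/2-2x}=\sqrt2\,\pi xv\,m^{3/2}\lambda^2,\qquad \Omega\propto\alpha^{4p/3}.\tag{13}
$$

Measure time in units of $1/\Omega$ and length in units of $v/\Omega$. With $\phi=2\gamma\theta$ and $z=\epsilon/\Omega$, the action becomes

$$
\mathcal S=\frac1{8\pi x}\int dr\,d\tau\left\{(\nabla\phi)^2-\frac1{\sqrt{2\pi}}\int_0^\infty\frac{ds}{s^{3/2}}\,e^{-2zs}\,e^{i[\phi(\tau+s)-\phi(\tau)]}\right\}.\tag{14}
$$

Consequently $G(s)=\Omega^{2x}\mathcal G(\Omega s;z)$, and $x$ is the loop-counting parameter.

Now expand Eq. (14) in $\phi$ for $z\to0$. The linear term is a total derivative. Since $\int_0^\infty s^{-3/2}(1-\cos\omega s)\,ds=\sqrt{2\pi|\omega|}$, the propagator is

$$\frac{4\pi x}{\omega^2+q^2+|\omega|^{1/2}}.$$

To first order in $x$, and up to the short-time normalization,

$$
\ln\mathcal G(s)=-2x\int_0^\infty d\omega\,\frac{1-\cos\omega s}{\sqrt{\omega^2+\omega^{1/2}}}.
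$$

The integral of $(\omega^2+\omega^{1/2})^{-1/2}$ converges at low frequency. Thus $\mathcal G$ stops decaying for $s\gg1$ and approaches a constant $Z=1+O(x)$.

Modes below a frequency $\omega\ll1$ contribute a variance of order $x\omega^{3/4}$ to $\phi$. A vertex with $l>2$ fields is therefore smaller than the quadratic term by $\omega^{3(l-2)/8}$. All anharmonic terms are irrelevant, and the saturation holds to all orders in $x$. The same stiffening is known for Luttinger liquids coupled to local baths [14].

**(A2)** We assume that Eq. (14) flows to this stable fixed point throughout $0<x<1/4$, as it does for small $x$.

The binding energy is the wall gap, $E_b=\epsilon$. Combining Eqs. (9), (12) and (13) gives the equation of state

$$
h-h_c=-2E_b+2\Omega\,f(E_b/\Omega),\qquad
f(z)=\frac1{\sqrt{32\pi}}\int_0^\infty ds\,s^{-1/2}e^{-2zs}\,\mathcal G(s;z).\tag{15}
$$

Its limits are

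$$
f\simeq\frac{\Gamma(\frac12-2x)}{\sqrt{32\pi}}\,(2z)^{2x-1/2}\quad(z\gg1),\qquad
f\simeq\frac{Z}{8\sqrt z}\quad(z\ll1).
$$

The function $f$ decreases, because the ground-state energy is concave in $\epsilon$. Equation (15) thus has a unique positive solution on *both* sides of $h_c$.

At $h=h_c$, the solution is $E_b\propto\Omega$, which is the second relation in Eq. (3). The omitted $O(\alpha^2)$ terms are smaller, since $4p/3<2$. For small $x$, Eq. (15) has the closed form

$$
h-h_c=-2E_b+\frac{\Omega^{3/2}}{4\sqrt{E_b}},\qquad E_b(h_c)=\frac\Omega4.
$$

For $h-h_c\gg\Omega$, the chain would be in the FFLO phase without SOC. With SOC it remains paired, with

$$
E_b\simeq\frac{Z^2\Omega^3}{16\,(h-h_c)^2},\qquad n_w\simeq\frac{h-h_c}{2\pi xv}.\tag{16}
$$

The magnetization is the same as in the unperturbed FFLO phase, but bound virtual pairs of walls now carry it.

It remains to find where these pairs overlap. Define the saturated amplitude

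$$
\lambda_*=\sqrt Z\,\Omega^{x}\lambda\ \propto\ \alpha^{1+4xp/3}=\alpha^{p}.
$$

For $\epsilon\ll\Omega$, Eq. (12) gives $n_w=m^2\lambda_*^2/(4\sqrt{2m\epsilon})$. A virtual pair has size $(2m\epsilon)^{-1/2}$. The pairs are therefore dilute as long as $\epsilon\gg m\lambda_*^2$, or equivalently $n_w\ll m\lambda_*$.

Equation (11) also neglects the variation of $\theta$ across a pair. At the end of the dilute range, the ratio of the pair size to the relevant correlation length of $\theta$ is $O(\sqrt{x\lambda_*/v})$, which vanishes with $\alpha$.

#### 3. The FFLO side and the phase boundary

At the energy $m\lambda_*^2$, the variance of $\phi$ is of order $(m\lambda_*^2/\Omega)^{3/4}$. This also vanishes with $\alpha$. The walls therefore see a static pair amplitude:

$$
H_w=\int dr\left[\psi^\dagger\Big(\epsilon-\frac{\partial_r^2}{2m}\Big)\psi+\frac{\lambda_*}2\left(i\,\Pi\,\psi^\dagger\partial_r\psi^\dagger+{\rm h.c.}\right)\right].\tag{17}
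$$

For $n_w\gg m\lambda_*$, the walls form a Fermi sea, which we bosonize with fields $\varphi_w$ and $\theta_w$. The operator $\psi^\dagger\partial_r\psi^\dagger$ contains only even harmonics of $\pi n_wr+\varphi_w$. The string $\Pi$ contains only odd ones. Their product oscillates, so it cannot open a gap at first order.

At second order, the Luttinger parameters change by a relative amount $O((m\lambda_*/n_w)^2)$. The leading non-oscillating interaction is $\cos4\theta_w$. It has dimension 4 for free walls, and the accompanying factor $e^{4i\gamma\theta}$ can only increase this. It is irrelevant.

The walls thus stay gapless. The fermion pair operator $\Pi e^{2i\theta}$ oscillates with wave vector $Q\simeq\pi n_w$, which identifies the FFLO liquid. For $n_w\gg\sqrt{m\Omega}$, one replaces $\lambda_*$ by $\lambda(n_w^2/m)^x$, and the expansion parameter is smaller still.

We have found the BCS phase for $n_w\ll m\lambda_*$ and the FFLO phase for $n_w\gg m\lambda_*$. By power counting, the only divergences of Eq. (17) are in the vacuum energy and in $\epsilon$. Once these are absorbed, its only dimensionless parameter is $n_w/m\lambda_*$.

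Hence the BCS phase ends at $n_w=c_1m\lambda_*$, and the FFLO phase begins at $n_w=c_2m\lambda_*$. The numbers $0<c_1\le c_2<\infty$ do not depend on $U$ or $n$. They coincide if the transition is direct and continuous.

In this region $\epsilon=O(\alpha^2)$ is negligible in Eq. (9), and

$$
h_c(\alpha)-h_c\simeq2\pi c_1\,xv\,m\lambda_*\ \propto\ \alpha^{p}.\tag{18}
$$

This is the first relation in Eq. (3). The onset of the FFLO phase obeys the same formula with $c_2$. Its wave vector there is of order $\alpha^p$, whereas without SOC it starts from zero.

#### 4. Half filling and weak attraction

At half filling $x=0$, so $\lambda_*=\lambda$ and Eq. (18) vanishes. The shift then comes from the self-energy of a wall.

In the vacuum, the first-order pair amplitude is $-\lambda k/(2\epsilon+k^2/m)$. In real space its modulus is $A\,e^{-\sqrt{2m\epsilon}\,|r|}$, with $A=m\lambda/2$. The SOC term thus fixes the contact value of a created pair to be $A$, up to a phase.

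Now add one wall at rest. The first-order amplitude $\Psi(r_1<r_2<r_3)$ lives, in relative coordinates, in a wedge of angle $\pi/3$. At distances small compared with $(m\epsilon)^{-1/2}$, it solves Laplace's equation.

The two faces of the wedge correspond to pairs created to the left and to the right of the wall. Because of $\Pi$, the boundary values are $+A$ and $-A$. Hence $\Psi$ is linear in the angle.

Up to a local constant, the second-order energy is $\int|\nabla\Psi|^2/2m$. Including the center-of-mass Jacobian $\sqrt3$, we find

$$
\delta\epsilon=\frac{\sqrt3}{2m}\Big(\frac{6A}{\pi}\Big)^2\frac\pi3\int\frac{d\rho}{\rho}
=\frac{3\sqrt3}{2\pi}\,m\lambda^2\ln\frac{k_0}{k_{\rm IR}}.
$$

Here $k_0$ is the inverse size of a wall, and $k_{\rm IR}$ is the infrared cutoff.

At the transition, $k_{\rm IR}\sim m\lambda$ and $\epsilon+\delta\epsilon=O(m\lambda^2)$. Equation (9) then gives

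$$
h_c(\alpha)-h_c=\frac{3\sqrt3}{\pi}\,m\lambda^2\left[\ln\frac{k_0}{m\lambda}+O(1)\right]\qquad(n=1).\tag{19}
$$

When $0<x\ln(1/\alpha)\ll1$, the contributions (18) and (19) add.

At weak attraction, $\lambda$ can be computed for every filling. The walls are SU(2) sine-Gordon solitons with gap $\Delta=h_c/2$ and $m=\Delta/v^2$, where $v=2\sin(\pi n/2)$. Up to a sign, $H_{\rm SOC}$ is $2\alpha$ times the total spin current $j^x$.

At rapidity difference $\vartheta$, the two-soliton current form factor, divided by its free Dirac value, has modulus [15]

$$
|F(\vartheta)|=\left|\sinh\frac\vartheta2\;\exp\int_0^\infty\frac{dy}{y}\,\frac{e^{-y}\sinh^2[y(1-i\vartheta/\pi)]}{\sinh2y\,\cosh y}\right|.
$$

Near threshold $\vartheta=2vk/\Delta$, so $|F|\simeq F_0vk/\Delta$, where $F_0$ is the exponential factor at $\vartheta=0$.

Solitons carry spin $1/2$, so $j^z$ creates each of the two opposite-spin states with amplitude $v|F|/2$. By SU(2) symmetry, $j^x$ creates two up spins with the same amplitude. Therefore $\lambda k=\alpha v|F|$, and

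$$
m\lambda=F_0\,\alpha,\qquad F_0=\exp\int_0^\infty\frac{e^{-y}\sinh y}{2y\cosh^2y}\,dy\approx1.36.\tag{20}
$$

The coefficient of $\alpha^2\ln(1/\alpha)$ in Eq. (19) is then $3\sqrt3F_0^2v^2/\pi\Delta$. At weak attraction $x$ is exponentially small [6], so this term dominates Eq. (18) except at very small $\alpha$.

#### 5. The saturation field

The same method shows that the upper boundary of the FFLO phase is regular for $n<1$. There the dilute particles are pairs. The gapless mode is a spinless Fermi sea, in which $e^{iq\theta}$ has dimension $q^2/4$. By Eq. (4), a pair carries

$$\gamma'=-\partial_\mu\varepsilon_b(0)=2-\frac2\pi\arctan\frac{\sin k_u}{u}>1$$

particles. Creating two pairs gives a term like the one in Eq. (11), with $x$ replaced by $\gamma'^2$. Its coupling has dimension $3/2-2\gamma'^2<0$ and is irrelevant.

Creating one pair involves $\Pi_j$, which oscillates at odd multiples of $\pi n$. A harmonic can be uniform only at special fillings. It is then at least the third, with dimension $x'\ge9/4$. The one-particle kernel is $s^{-1/2}$, so this coupling has dimension $5/2-2x'<0$ and is also irrelevant.

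The upper boundary therefore moves only by $O(\alpha^2)$.

## IV. Discussion and Conclusion

The finite-chain observation of Ref. [7], that SOC favors BCS pairing, becomes a quantitative law for the infinite chain. Judged by the binding energy, weak SOC widens the BCS phase at every attraction and filling. Away from half filling, it narrows the interval between the two FFLO boundaries by an amount proportional to $\alpha^p$. At the quarter filling studied in Ref. [7], $1<p\le6/5$, so the asymptotic effect is almost linear in $\alpha$.

The mechanism has two parts. SOC creates virtual unpaired fermions, whose density grows as their gap closes. At fixed filling these fermions deplete the pair liquid and lower its chemical potential, which holds the gap open.

Equation (15) describes the resulting smooth onset of magnetization. It also suggests a direct numerical test: at the exactly known field $h_c$, the binding energy should scale as $\alpha^{4p/3}$. We have not performed simulations.

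The results have three limits. First, they rest on the effective theory (10) and on (A1) and (A2). Ignoring the stiffening in (A2) would replace $p$ by $1/(1-2x)$, which would still give a positive shift larger than $\alpha^2$. Second, the asymptotic forms are not uniform as $U\to0$, $n\to0$ or $n\to1$. Third, we have not determined $c_1$, $c_2$ or the order of the transition. Equation (17) reduces these questions to a single model that is independent of attraction and filling.

## References

[1] P. Fulde and R. A. Ferrell, Phys. Rev. **135**, A550 (1964); A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **20**, 762 (1965).

[2] Y.-A. Liao *et al.*, Nature **467**, 567 (2010); J. J. Kinnunen *et al.*, arXiv:1706.07076.

[3] T. B. Bahder and F. Woynarovich, Phys. Rev. B **33**, 2114 (1986); F. Woynarovich and K. Penc, Z. Phys. B **85**, 269 (1991).

[4] F. H. L. Essler, H. Frahm, F. Göhmann, A. Klümper and V. E. Korepin, *The One-Dimensional Hubbard Model* (Cambridge, 2005); see also arXiv:1708.07776 and arXiv:1710.08742.

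[5] G. I. Japaridze and A. A. Nersesyan, JETP Lett. **27**, 334 (1978); V. L. Pokrovsky and A. L. Talapov, Phys. Rev. Lett. **42**, 65 (1979). For the effect of non-conserved walls on the classical transition, see S. N. Coppersmith *et al.*, Phys. Rev. Lett. **46**, 549 (1981).

[6] T. Vekua, S. I. Matveenko and G. V. Shlyapnikov, arXiv:0807.4185.

[7] M. Singh Roy and M. Kumar, arXiv:2108.03314.

[8] S. T. Carr, B. N. Narozhny and A. A. Nersesyan, Phys. Rev. B **73**, 195114 (2006); S. Gangadharaiah, J. Sun and O. A. Starykh, Phys. Rev. B **78**, 054436 (2008); I. Garate and I. Affleck, Phys. Rev. B **81**, 144419 (2010).

[9] J. Ruhman, E. Berg and E. Altman, Phys. Rev. Lett. **114**, 100401 (2015).

[10] J. S. Meyer, K. A. Matveev and A. I. Larkin, Phys. Rev. Lett. **98**, 126404 (2007); M. Sitte, A. Rosch, J. S. Meyer, K. A. Matveev and M. Garst, Phys. Rev. Lett. **102**, 176404 (2009).

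[11] A. Montorsi and M. Roncaglia, Phys. Rev. Lett. **109**, 236404 (2012).

[12] L. Balents, Phys. Rev. B **61**, 4429 (2000); A. Imambekov, T. L. Schmidt and L. I. Glazman, Rev. Mod. Phys. **84**, 1253 (2012).

[13] M. E. Fisher, Phys. Rev. **176**, 257 (1968).

[14] A. M. Lobos, A. Iucci, M. Müller and T. Giamarchi, Phys. Rev. B **80**, 214515 (2009); A. L. S. Ribeiro, P. McClarty, P. Ribeiro and M. Weber, arXiv:2311.07683.

[15] M. Karowski and P. Weisz, Nucl. Phys. B **139**, 455 (1978); D. Controzzi, F. H. L. Essler and A. M. Tsvelik, arXiv:cond-mat/0005349, Eq. (10) in the SU(2) limit.
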